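\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\f}{\mathbb{F}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[ECAG codes with sparse evaluation sets]{On the minimum distance of elliptic curve codes with sparse evaluation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $[n,k]$ code on an elliptic curve with $N$ rational points has minimum distance $n-k$ or $n-k+1$, and it is hard in general to decide which. Li, Wan and Zhang showed that for most $k$ the distance is $n-k$ once the evaluation set contains more than two thirds of the points, and later work has lowered this proportion. In this paper we treat all evaluation sets with $k(n-k)\geq(1+\epsilon)N$, so that $n$ may be of order $\sqrt N$. We show that the distance is $n-k$ unless there is an obstruction in a quotient group of order $O_\epsilon(N/n)$. This fails for $k(n-k)\leq N-2$. In the same range, and for $n$ above a constant multiple of $\sqrt N$, we determine exactly the parameters of the MDS codes on each curve. The main tool is an asymptotic Dias da Silva--Hamidoune inequality for restricted sumsets with small stabilizer.
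\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear $[n,k]$ code} over the finite field $\f$ is a subspace of $\f^n$ of dimension $k$. Its \emph{minimum distance} $d$ is the least number of non-zero coordinates in a non-zero codeword. The Singleton bound says that $d\leq n-k+1$, and codes attaining it are called \emph{maximum distance separable} (MDS).

Vardy \cite{Var} proved that computing $d$ is \textbf{NP}-hard. For an algebraic geometry code on an elliptic curve (an ECAG code) the only possible values are $n-k$ and $n-k+1$. Even so, Cheng \cite{Cheng} showed that choosing between them is \textbf{NP}-hard under randomized reductions. One therefore looks for the widest range of parameters in which the answer has a simple description.

The question is a subset sum problem. Let $E$ be an elliptic curve over $\f$, let $G=E(\f)$, and let $N=|G|=q+O(\sqrt q)$. An ECAG $[n,k]$ code, with $0<k<n$, is given by an evaluation set $D\subseteq G$ of size $n$ and a divisor of degree $k$, whose class corresponds to a point $b\in G$. Write $\Sigma_k(D)$ for the set of sums of $k$ distinct elements of $D$. Then $d=n-k$ if and only if $b\in\Sigma_k(D)$ (see Section~\ref{sec4}). Throughout we put
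\[
\kappa=\min\{k,n-k\}.
\]

Li, Wan and Zhang \cite{LWZ} proved that $d=n-k$ if $n\geq(\frac23+\epsilon)q$, $q>4/\epsilon^2$, and $\kappa$ exceeds a suitable multiple of $\ln q$. They conjectured that $\frac23$ can be replaced by $\frac12$. Han and Ren \cite{HR1,HR2} proved this, and Chen and Huang \cite{CH} obtained the condition $n>N/2$ for $\kappa\geq3$ and large $q$. For even $N$ the underlying additive result goes back to Roth and Lempel \cite{RL}, and for $\kappa=3$ Lev \cite{Lev} had described the exceptional sets with $n>5N/13$. The strongest results we know are in the recent paper \cite{HR3} of Han and Ren. If $p$ is the least prime factor of $N$, they show that $\Sigma_k(D)=G$ in each of the following cases:
\begin{itemize}
\item[(a)] $N>605$ is odd, $\kappa\geq4$ and $n>N/3+1$;
\item[(b)] $p$ is odd and fixed, $N$ is large, $\kappa\geq2p-2$ and $n\geq N/p+p-1$;
\item[(c)] $3\leq\kappa\leq2p-3$, $\kappa$ and $\epsilon$ are fixed, $N$ is large, and $n$ exceeds by $\epsilon N$ the threshold found by Bajnok \cite{Baj} for sums with repetitions allowed.
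\end{itemize}

In all of these results $D$ contains a fixed positive proportion of $G$. When $N$ is prime much less is needed: by the theorem of Dias da Silva and Hamidoune \cite{DH},
\[
|\Sigma_k(D)|\geq\min\{N,\,k(n-k)+1\}.
\]
Du and Pan \cite{DP} extended this to all finite abelian groups with $N$ replaced by $p$, which gives no covering statement for composite $N$. Our main technical result says that the bound $k(n-k)$ remains asymptotically true unless $\Sigma_k(D)$ is a union of cosets of a subgroup at least comparable in size to $D$. Write $\Stab(X)=\{g\in G: g+X=X\}$ and $G[2]=\{g\in G:2g=0\}$. On an elliptic curve $|G[2]|\leq4$.

\begin{thm}\label{main}
For all $0<\epsilon<1$ and $t\geq1$ there is $c>0$ with the following property. Let $G$ be a finite abelian group with $|G[2]|\leq t$, let $D\subseteq G$ have $n$ elements, and let $0<k<n$. Then
\[
|\Sigma_k(D)|>(1-\epsilon)k(n-k)\qquad\text{or}\qquad|\Stab(\Sigma_k(D))|\geq cn.
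\]
\end{thm}

The constant $c$ does not depend on $k$. For the set of subset sums of all lengths, quadratic lower bounds in terms of the stabilizer are due to DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS} and, with the sharp constant, to Griffiths \cite{Gri}. Theorem~\ref{main} is a counterpart for a prescribed length. For ECAG codes it gives the following.

\begin{thm}\label{dist}
For every $\epsilon>0$ there is a constant $C_\epsilon\geq1$ such that an ECAG $[n,k]$ code with
\[
k(n-k)\geq(1+\epsilon)N
\]
has minimum distance $n-k$, unless $G$ has a subgroup $H$ of index $e$, with $2\leq e\leq C_\epsilon N/n$, for which
\begin{equation}\label{few}
\sum_{Q\in G/H}\min\{\kappa,|D\cap Q|\}\leq\kappa+e-2
\end{equation}
and $b\notin\Sigma_k(D)+H$. In that case the minimum distance is $n-k+1$.
\end{thm}

The threshold is asymptotically best possible. Suppose that $G\cong\Z/N$, that $D=\{1,\dots,n\}$, and that $N/2\leq k(n-k)\leq N-2$. Then $\Sigma_k(D)$ is an interval of $k(n-k)+1$ residues. It misses some $b$, although it maps onto $G/H$ for every $H\neq0$.

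At about twice the threshold only one kind of obstruction is left, and we get an explicit formula.

\begin{thm}\label{formula}
There is an absolute constant $C_0$ with the following property. Suppose that $\kappa\geq3$, $n\geq C_0\sqrt N$ and $n>2N/(\kappa+2)$. Then an ECAG $[n,k]$ code has minimum distance $n-k+1$ if there is a coset $g+H$ of a subgroup of index $e\leq2N/n$ such that
\begin{itemize}
\item[(i)] the set $B=D\setminus(g+H)$ has at most $e-2$ points, and
\item[(ii)] no subset of $B-g$, empty or not, has sum congruent to $b-kg$ modulo $H$.
\end{itemize}
Otherwise it has minimum distance $n-k$.
\end{thm}

We now turn to the length of MDS codes, which motivated much of the work cited above. In nearly the whole range of Theorem~\ref{dist} we can say exactly which parameters occur on a given curve.

\begin{thm}\label{length}
Suppose that $k(n-k)\geq(1+\epsilon)N$ and $2C_\epsilon\sqrt N\leq n\leq N$. Then there is an MDS ECAG $[n,k]$ code on $E$ if and only if $N$ has a prime factor $p\leq\sqrt N$ with
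\begin{equation}\label{fp}
n\leq\frac Np\left(\left\lfloor\frac{p-2}{\kappa}\right\rfloor+1\right)+r_p,
\end{equation}
where $r_p$ is the remainder of $p-2$ on division by $\kappa$.
\end{thm}

For example, fix $\kappa$ and a prime $p_0\not\equiv0,1\pmod\kappa$, and let $N$ be a large multiple of $p_0$. At $p=p_0$ the right side of \eqref{fp} is at least $(1+1/p_0)N/\kappa$. So the maximal length in dimension $\kappa$ is exactly the largest value of that right side, where (c) gives it up to $o(N)$. Also, (b) holds with $p$ as large as a constant multiple of $\sqrt q$.

\begin{cor}\label{least}
Let $p$ be the least prime factor of $N$, and suppose that $p\leq\sqrt N/C_0$. Then every MDS ECAG code on $E$ with $\kappa\geq\max\{3,2p-2\}$ has $n\leq N/p+p-2$.
\end{cor}

Our constants come from the triangle removal lemma and a compactness argument, and are not explicit. For small $q$ the numerical results of \cite{CH,HR3} are therefore not superseded. Unlike the sieve in \cite{LWZ}, our method does not count the representations of $b$.

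Section~\ref{sec2} collects the additive tools and proves a growth estimate. Section~\ref{sec3} proves Theorem~\ref{main} and applies it to the rational point group. Section~\ref{sec4} recalls the link with codes and deduces the other results above.

\section{A greedy growth estimate}\label{sec2}

The following notation is used throughout.

\begin{itemize}
\item $G$ is a finite abelian group, and a \emph{coset} is a coset of any subgroup of $G$.
\item For $U\subseteq G$, $\langle U\rangle$ is the subgroup generated by $U$, and $rU=U+\dots+U$ with $r$ summands.
\item A set $U$ with $0\in U=-U$ has \emph{rate} $\gamma\geq\frac12$ if $|rU|\geq\min\{|\langle U\rangle|,2r\gamma\}$ for all $r\geq1$.
\item If $P\subseteq D$, $j\leq i$ and $|P|-j\leq|D|-i$, then $\Sigma_i(D)$ contains a translate of $\Sigma_j(P)$, obtained by adding $i-j$ fixed points of $D\setminus P$. We call this \emph{padding}.
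\end{itemize}

We quote two addition theorems.

\begin{thm}[Kneser; see {\cite[Section 5.1]{TV}}]
If $X_1,\dots,X_r\subseteq G$ are nonempty and $K=\Stab(X_1+\dots+X_r)$, then
\[
|X_1+\dots+X_r|\geq\sum_{i=1}^r|X_i+K|-(r-1)|K|.
\]
\end{thm}

\begin{thm}[DeVos--Goddyn--Mohar \cite{DGM}]\label{dgm}
Given a finite sequence in $G$ with at least $\ell\geq1$ terms, let $Y$ be the set of sums of its subsequences of length $\ell$, and let $K=\Stab(Y)$. If $v_Q$ is the number of terms lying in $Q\in G/K$, then
\[
\sum_{Q\in G/K}\min\{\ell,v_Q\}\leq\frac{|Y|}{|K|}+\ell-1.
\]
\end{thm}

The next lemma is a standard form of Roth's theorem, proved by the method of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lem}\label{roth}
For all $M,t\geq1$ there is $\theta>0$ such that the following holds. If $|G[2]|\leq t$ and $B\subseteq G$ is nonempty with $|B+B|\leq M|B|$, then for some $a\in B$ there are at least $\theta|B|-1$ two-element subsets of $B$ with sum $2a$.
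\end{lem}

\begin{proof}
Choose $B'\subseteq B$ with $|B'|\geq|B|/t$ on which doubling is injective. Take disjoint copies of $B$, $B+B$ and $B+B+B$ as vertices. By Pl\"unnecke's inequality \cite[Section 6.5]{TV} there are at most $3M^3|B|$ of them. For $x\in B$ and $a\in B'$ insert the triangle $x,\,x+a,\,x+2a$. These triangles are edge-disjoint and number at least $|B|^2/t$.

The triangle removal lemma \cite{RS} says that for each $\rho>0$ there is $\rho'>0$ such that a graph with $v$ vertices and $\rho v^2$ edge-disjoint triangles has at least $\rho'v^3$ triangles. So our graph has at least $2\theta|B|^3$ triangles, with $\theta=\theta(M,t)>0$. Each has the form $x,\,x+y,\,x+y+z$ with $y+z=2a$ and $a,y,z\in B'$. Hence some $a$ occurs with at least $2\theta|B|$ ordered pairs $(y,z)$, and only $(a,a)$ has $y=z$.
\end{proof}

\begin{lem}\label{rate}
Let $0\in U=-U$ and $\gamma\geq\frac12$. Each of the following implies that $U$ has rate $\gamma$:
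\begin{itemize}
\item[(a)] $|U+K|-|K|\geq2\gamma$ for every proper subgroup $K$ of $\langle U\rangle$;
\item[(b)] $|U|\geq4\gamma$;
\item[(c)] $U=B-B$, and $|B+K|-|K|\geq\gamma$ for every proper subgroup $K$ of $\langle U\rangle$.
\end{itemize}
Moreover, the left sides in \textup{(a)} and \textup{(c)} are always at least $|K|$.
\end{lem}

\begin{proof}
If $K$ is a proper subgroup of $\langle U\rangle$, then $U$ meets at least two cosets of $K$, and so does $B$ in (c). This gives the last assertion. It also gives $|U+K|-|K|\geq|U|/2$, so (b) implies (a). Now let $K=\Stab(rU)\subseteq\langle U\rangle$. If $K=\langle U\rangle$, then $rU=\langle U\rangle$. Otherwise apply Kneser's theorem to $r$ copies of $U$ in (a), and to $r$ copies each of $B$ and $-B$ in (c).
\end{proof}

The following averaging argument goes back to Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ols}. It was combined with Kneser's theorem in \cite{DGMS,Gri}.

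\begin{lem}\label{olson}
Let $U$ have rate $\gamma$, and let $L=\langle U\rangle$. Let $S\neq\emptyset$ meet each coset of $L$ in at most $|L|/2$ points. Then $\lambda=\max_{u\in U}|(S+u)\setminus S|$ satisfies
\[
\lambda\geq\left(\frac1\gamma+\frac3{|S|}\right)^{-1}.
\]
\end{lem}

\begin{proof}
The function $\lambda(u)=|(S+u)\setminus S|$ is subadditive, so $\lambda(u)\leq r\lambda$ on $rU$. Let $s$ be the largest number of points of $S$ in a coset of $L$. As $2s\leq|L|$, there are distinct $u_1,\dots,u_{2s}$ with $u_i\in\lceil i/(2\gamma)\rceil U$. Since $\sum_{u\in L}|S\cap(S+u)|\leq s|S|$, we get
\[
s|S|\leq\sum_{i=1}^{2s}\lambda(u_i)\leq\lambda\left(\frac{s(2s+1)}{2\gamma}+2s\right)\leq\lambda s\left(\frac{|S|}\gamma+3\right).\qedhere
\]
\end{proof}

We apply this lemma to two sets at once, so that a failure to grow produces a full coset. Fix a graph whose vertices are elements of $G$, a subgroup $K$, and nonempty unions $S_0,S_0'$ of cosets of $K$. For a matching $\cM$ in the graph put
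\begin{align*}
X(\cM)&=S_0+S_0'+\sum_{\{a,a'\}\in\cM}\{a,a'\},\\
U(\cM)&=K+\bigl(\{0\}\cup\{a-a': a,a'\text{ adjacent and not covered by }\cM\}\bigr).
\end{align*}

\begin{prop}\label{greedy}
Suppose that for every matching $\cM$ with $i<\ell$ edges, $U(\cM)$ has rate $\gamma_i\leq\Gamma$ and generates a subgroup of order at least $R$. Then there is a matching $\cM$ with at most $\ell$ edges such that $X=X(\cM)$ either contains a coset with at least $R$ elements, or satisfies
\begin{equation}\label{growth}
\sum_{i=0}^{\ell-1}\gamma_i\leq|X|+R+3\Gamma\log_2\frac{|X|^2}{|S_0||S_0'|}.
\end{equation}
\end{prop}

\begin{proof}
Assume that the first alternative never occurs. Start with $\cM=\emptyset$, $S=S_0$ and $S'=S_0'$. We add $\ell$ edges one at a time, keeping $S$ and $S'$ unions of cosets of $K$ with $S+S'=X(\cM)$.

Suppose that $i<\ell$ edges have been chosen, and let $L=\langle U(\cM)\rangle$. If each of $S,S'$ contained more than half of a coset of $L$, then $S+S'$ would contain a coset of $L$. So Lemma~\ref{olson} applies to one of them, say $S$. The maximum $\lambda$ is positive, so it is attained outside $K$, and hence at $a-a'$ for an edge $\{a,a'\}$ with uncovered ends. Add this edge to $\cM$ and replace $S$ by $S+\{a,a'\}$, which has $|S|+\lambda$ elements. Since $\lambda\leq|S|$,
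\[
\gamma_i\leq\lambda+3\Gamma\frac\lambda{|S|}\leq\lambda+3\Gamma\log_2\frac{|S|+\lambda}{|S|}.
\]
These inequalities telescope. The final sets satisfy $|S|,|S'|\leq|X|$, and Kneser's theorem gives $|S|+|S'|\leq|X|+R$ because $|\Stab(X)|<R$. This proves \eqref{growth}.
\end{proof}

\section{Subset Sums from a Sparse Set of Rational Points}\label{sec3}

We first work in a finite abelian group $G$, and return to $E(\f)$ after the proof of Theorem~\ref{main}. Proposition~\ref{greedy} can only place one large coset inside $\Sigma_k(D)$. The next lemma shows that if this can be done while avoiding any small set of points, then all of $\Sigma_k(D)$ is periodic.

\begin{lem}\label{lift}
Let $0<\eta<1$, $0<\delta\leq\eta/4$ and $M=100/\delta^2$. Let $|D|=n\geq2k$, where $k$ is sufficiently large in terms of $\delta$, and let $|\Sigma_k(D)|\leq kn$. Assume that
\begin{itemize}
\item[(i)] every coset with fewer than $Mn$ elements misses at least $\delta n$ points of $D$;
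\item[(ii)] for every $Z\subseteq D$ with $|Z|\leq\delta n$ there are $P\subseteq D\setminus Z$ and $j$ with
\begin{equation}\label{cheap}
j\leq(1-\eta)k,\qquad|P|-j\leq(1-\eta)(n-k),
\end{equation}
such that $\Sigma_j(P)$ contains a coset with at least $Mn$ elements.
\end{itemize}
Then $|\Stab(\Sigma_k(D))|\geq Mn$.
\end{lem}

\begin{proof}
Put $\mu=k/M\leq\delta^2n/200$ and $\ell=\lceil\mu\rceil\leq2\mu$.

\emph{Step 1: small subsets of $D$ nearly lie in a coset.} Let $F\subseteq Z\subseteq D$ with $|F|\geq4\mu$ and $|Z|\leq\delta n$. Take $P$, $j$ and a coset $x+L_0\subseteq\Sigma_j(P)$ as in (ii), and put
\[
Y=x+L_0+\Sigma_\ell(F)\subseteq\Sigma_{j+\ell}(P\cup F),\qquad L=\Stab(Y).
\]
From \eqref{cheap} and $n-k\geq n/2$ we have
\begin{equation}\label{room}
j+\ell\leq k-2\mu,\qquad|P\cup F|-(j+\ell)\leq n-k-2\mu.
\end{equation}
Padding gives $|Y|\leq kn$, so $Mn\leq|L|\leq kn$. Theorem~\ref{dgm}, applied to the images in $G/L_0$ of the points of $F$, gives
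\[
\sum_{Q\in G/L}\min\{\ell,|F\cap Q|\}\leq\frac{kn}{|L|}+\ell-1<2\ell\leq|F|.
\]
So exactly one coset $Q'$ of $L$ contains $\ell$ or more points of $F$, and
\begin{equation}\label{near}
|F\setminus Q'|\leq kn/|L|.
\end{equation}

\emph{Step 2: a sample of $D$.} If a coset $Q$ with $|Q|<Mn$ meets $D$, then the smallest coset containing $D\cap Q$ is already determined by at most $1+\log_2(Mn)$ points of $D$. So there are only $n^{O(\log n)}$ sets $D\setminus Q$ with $|Q|<Mn$. Select each point of $D$ independently with probability $\delta/4$. By (i), Chernoff's inequality and the union bound, we obtain $F_0\subseteq D$ with $|F_0|\leq\delta n/2$ such that every coset with fewer than $Mn$ elements misses at least $\delta^2n/8\geq25\mu$ points of $F_0$. In particular $|F_0|\geq25\mu$.

\emph{Step 3: a minimal coset.} Say that a coset $Q$ \emph{captures} a set $F$ if
\[
|Q|\geq Mn\quad\text{and}\quad|F\setminus Q|\leq2kn/|Q|.
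\]
This implies $|F\setminus Q|\leq2\mu$. Let $F_0\subseteq F\subseteq D$ and $|F|\leq\delta n$. If $Q_1$ and $Q_2$ capture $F$, then $Q_1\cap Q_2$ misses at most $4\mu$ points of $F_0$, so it is a coset with at least $Mn$ elements. Either it equals one of $Q_1,Q_2$, or it is at most half as large as each. In both cases it captures $F$. Hence there is a smallest coset $Q(F)$ capturing $F$, contained in all the others. By Step~1, $|Q(F)|\leq kn$.

Start with $F=F_0$. As long as $Q=Q(F)$ does not capture $D$, add points of $D\setminus Q$ to $F$ until $Q$ no longer captures $F$. This takes at most $2kn/|Q|+1\leq3kn/|Q|$ points. The new $Q(F)$ captures the old $F$, so it strictly contains $Q$ and is at least twice as large. Thus at most $6\mu$ points are ever added, and $|F|\leq\delta n-2\mu$ throughout. We end with a set $F$ such that $Q=Q(F)$ captures $D$.

\emph{Step 4: filling the coset.} Let $Q$ be a coset of $K$. Apply Step~1 to the set $F\cap Q$, with $Z=F\cup(D\setminus Q)$. Now $P\cup(F\cap Q)\subseteq Q$, so $Y$ lies in a coset of $K$ and $L\subseteq K$. If $L\neq K$, then \eqref{near} gives
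\[
|F\setminus Q'|\leq\frac{2kn}{|K|}+\frac{kn}{|L|}\leq\frac{2kn}{|L|},
\]
so the smaller coset $Q'$ captures $F$, which is impossible. Hence $Y$ is a full coset of $K$. Since $|D\cap Q|\geq n-2\mu$, padding and \eqref{room} show that $\Sigma_i(D\cap Q)$ is a full coset of $K$ whenever $k-2\mu\leq i\leq k$. Every $k$-subset of $D$ meets $Q$ in such a number $i$ of points. Therefore $K\subseteq\Stab(\Sigma_k(D))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails for some $\epsilon$ and $t$. Write $\Sigma=\Sigma_k(D)$ and $H=\Stab(\Sigma)$. Then there is a sequence of triples $(G,D,k)$ with
\begin{equation}\label{contra}
|\Sigma|\leq(1-\epsilon)k(n-k),\qquad|H|=o(n).
\end{equation}
In particular $n\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences freely and discard finitely many terms without comment.

Taking complements shows that $\Sigma_{n-k}(D)$ is a translate of $-\Sigma_k(D)$. Also $|\Sigma_1(D)|=n$. So we may assume that $2\leq k\leq n/2$, that $k/n\to\alpha$, and that $k$ is constant or tends to infinity. Put $\eta=\epsilon/20$ if $\alpha=0$, and $\eta=\epsilon\alpha/20$ if $\alpha>0$.

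Call the sequence \emph{concentrated} if there are subgroups $K$ of order $O(n)$ such that $O(1)$ cosets of $K$ contain all but at most $\eta n$ points of $D$. We may assume that either the sequence is concentrated or none of its subsequences is. There are three cases.

\medskip\noindent\textbf{Case 1: $k$ is constant, or the sequence is concentrated and $\alpha=0$.}
We use three-term progressions to remove the distinctness condition, an idea used for two summands by Schoen \cite{Sch}.

There is $D'\subseteq D$ with $|D'|\geq(1-\eta)n$ and $|D'+D'|=O(n)$. This is clear for a concentrated sequence. If $k$ is constant, delete any $k-2$ points of $D$; then $|D'+D'|\leq|\Sigma_2(D')|+n\leq|\Sigma|+n$.

Let $A$ be the set of $a\in D$ for which at least $k-1$ two-element subsets of $D$ have sum $2a$. If $|D'\setminus A|\geq\eta n$, then Lemma~\ref{roth} applied to $D'\setminus A$ contradicts $k=o(n)$. Hence $|A|\geq(1-2\eta)n$.

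Consider the sequence in which each point of $A$ occurs $k$ times and each point of $D\setminus A$ occurs once. We claim that its $k$-term subsums form exactly $\Sigma$. Suppose that such a sum contains $a+a$. The two-element sets with sum $2a$ are pairwise disjoint, so one of them avoids the other $k-2$ terms. Substituting it for $a+a$ increases the number of distinct terms and creates no new repetition. Iterating proves the claim. Theorem~\ref{dgm} now gives
\[
|\Sigma|\geq k|A+H|-(k-1)|H|\geq(1-2\eta-o(1))kn,
\]
contrary to \eqref{contra}.

\medskip
In the other two cases $k\to\infty$. We verify the hypotheses of Lemma~\ref{lift}, whose conclusion contradicts $|H|=o(n)$.

\medskip\noindent\textbf{Case 2: $k\to\infty$ and no subsequence is concentrated.}
Take $\delta=\eta/8$ and $M=100/\delta^2$. Hypothesis (i) is immediate. To prove (ii), let $|Z|\leq\delta n$, and choose disjoint $S_0,S_0'\subseteq D\setminus Z$ of size $\lceil n/k\rceil=o(n)$. We apply Proposition~\ref{greedy}, with the zero subgroup and $R=Mn$, to the complete graph on the remaining points of $D\setminus Z$. For a matching with $i$ edges, the set $B$ of uncovered vertices satisfies
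\[
|B|\geq n-2i-\eta n/4,\qquad U(\cM)=B-B.
\]

Suppose first that every coset with fewer than $Mn$ elements contains fewer than $\eta n$ points of $D$. Take $\ell=\lfloor(1-4\eta)k\rfloor$. For $i<\ell$ we have $|B|\geq3\eta n$, so $|\langle B-B\rangle|\geq Mn$. Let $L$ be a proper subgroup of $\langle B-B\rangle$. Then $|B+L|-|L|$ is at least $n$ if $|L|\geq n$, and at least $|B|-\eta n$ otherwise. By Lemma~\ref{rate}(c) we may take $\gamma_i=n-2i-2\eta n$, and
\[
\sum_{i<\ell}\gamma_i\geq\ell(n-k-2\eta n)\geq(1-9\eta)k(n-k).
\]

Suppose next that a coset $Q$ of a subgroup $L$ with $|L|<Mn$ contains at least $\eta n$ points of $D$. Take $\ell=\lfloor\eta k/4\rfloor$. For $i<\ell$ we have $|D\setminus B|\leq\eta n/2$, so $|B\cap Q|\geq\eta n/2$. Since no subsequence is concentrated, the number of cosets of $L$ meeting $B$ tends to infinity, uniformly in all the choices. Each of them contributes a separate translate of $-(B\cap Q)$ to $B-B$. So $|B-B|/n\to\infty$. By Lemma~\ref{rate}(b) we may take $\gamma_i=8n/\eta$, and $\sum_{i<\ell}\gamma_i\geq kn$.

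In both situations $\ell\leq(1-4\eta)k$, $\Gamma=O(n)$ and $\sum\gamma_i\geq(1-\epsilon/2)k(n-k)$. Let $\cM$ be the matching given by the proposition. Let $P$ consist of $S_0$, $S_0'$ and the vertices of $\cM$, and let $j=|\cM|+2$. Then \eqref{cheap} holds and $X(\cM)\subseteq\Sigma_j(P)$, so $|X(\cM)|\leq|\Sigma|$ by padding. Inequality \eqref{growth} would give
\[
(1-\epsilon/2)k(n-k)\leq|\Sigma|+O(n\log k),
\]
contrary to \eqref{contra}. So $X(\cM)$ contains a coset with at least $Mn$ elements, which proves (ii).

\medskip\noindent\textbf{Case 3: the sequence is concentrated and $\alpha>0$.}

\emph{Step 1: regular pieces.} Start with the $O(1)$ cosets $Q$ of $K$ in the definition. We may assume that their number is constant and that each $|D\cap Q|/n$ converges. Discard those with limit zero. If, along a subsequence, a coset $Q'\subsetneq Q$ contains all but $o(n)$ points of $D\cap Q$, pass to that subsequence and replace $Q$ by $Q'$. This at least halves $|Q|$ and preserves the limit of $|D\cap Q|/n$, so it can happen only finitely often.

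We obtain disjoint cosets $Q_i=g_i+K_i$, $1\leq i\leq\nu$, with $K_i$ of bounded index in $K$. The sets $D_i=D\cap Q_i$ cover all but $(\eta+o(1))n$ points of $D$, and for some constant $\beta>0$,
\begin{equation}\label{regular}
\text{a coset not containing $Q_i$ misses at least $\beta n$ points of $D_i$.}
\end{equation}
Put $\delta=\min\{\beta/2,\eta/4\}$, $M=100/\delta^2$ and $w=\lceil\sqrt n\,\rceil$.

Let $|Z|\leq\delta n$. Apply Proposition~\ref{greedy} to the complete graph on $D_i\setminus Z$, with the zero subgroup, $S_0=S_0'=\{0\}$, $\ell=w$ and $R=|K_i|$. By \eqref{regular}, the uncovered set $B$ always satisfies $\langle B-B\rangle=K_i$ and $|B|\geq\beta n/4$, so $B-B$ has rate $\beta n/16$. Inequality \eqref{growth} would give $wn=O(n\log n)$, so $X(\cM)$ is a full coset of $K_i$. By padding, there is $P_i\subseteq D_i\setminus Z$ with $|P_i|=4w$ and
\begin{equation}\label{small}
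\Sigma_j(P_i)=jg_i+K_i\qquad(w\leq j\leq3w),
\end{equation}
and also
\begin{equation}\label{full}
\Sigma_j(D_i)=jg_i+K_i\qquad(w\leq j\leq|D_i|-w).
\end{equation}

\emph{Step 2: a non-periodic sum separates the pieces.} The group $K_0=\bigcap_iK_i$ has bounded index in $K$, so $|K_0|/n$ is bounded below and $K_0\not\subseteq H$. Choose a $k$-subset $T\subseteq D$ whose sum $x$ satisfies $x+K_0\not\subseteq\Sigma$. Put $t_i=|T\cap D_i|$. By \eqref{full}, every index lies in one of
\[
I=\{i:t_i>|D_i|-w\},\qquad J=\{i:t_i<w\}.
\]
Let $D_I$ and $D_J$ be the corresponding unions of pieces. Then
\begin{equation}\label{sides}
|D_I|\geq k-(\eta+o(1))n,\qquad|D_J|\geq n-k-(\eta+o(1))n,
\end{equation}
so $I$ and $J$ are nonempty. We may assume that they are constant along the sequence.

Consider the $\nu^4$ elements $v=g_{i_1}+g_{i_2}-g_{i_3}-g_{i_4}$. We may assume that the order of each $v$ modulo $K_0$ is either bounded or tends to infinity. Call $v$ \emph{short} or \emph{long} accordingly. We claim that
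\begin{equation}\label{long}
v\text{ is long whenever }i_1,i_2\in J\text{ and }i_3,i_4\in I.
\end{equation}
Otherwise choose $r\in[w,2w]$ with $rv\in K_0$. Raise $t_{i_1},t_{i_2}$ by $r$ and lower $t_{i_3},t_{i_4}$ by $r$, a repeated index being changed twice. Each altered $t_i$ now lies in $[w,|D_i|-w]$. Consider the $k$-subsets which have these new counts and agree with $T$ outside the altered pieces. By \eqref{full} their sums fill $x+rv+K_{i_1}+\dots+K_{i_4}$, which contains $x+K_0$. This contradicts the choice of $T$.

Hypothesis (i) follows. Indeed, suppose that a coset of a subgroup $L$ with $|L|<Mn$ misses fewer than $\delta n$ points of $D$. By \eqref{regular} it contains every $Q_i$. So $L$ contains $K_0$ and every $v$, and $[L:K_0]=O(1)$, contrary to \eqref{long}.

\emph{Step 3: growth across the separation.} Let $K_*$ be generated by all the $K_i$ and all the short $v$, and let $h=|K_*|$. Then $[K_*:K_0]=O(1)$, so $h/n$ lies between two positive constants. In $G/K_*$ the short $v$ vanish and the long $v$ have order tending to infinity.

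Let $|Z|\leq\delta n$, take the sets $P_i$ of Step~1, and let $P_0$ be their union. Modulo $\sum K_i$, each element of $K_*$ equals $\sum z_ig_i$ for some integers $z_i=O(1)$ with $\sum z_i=0$. Taking $2w+z_i$ points from $P_i$ in \eqref{small}, we see that $\Sigma_{2\nu w}(P_0)$ contains a coset $S_0$ of $K_*$.

We apply Proposition~\ref{greedy}, with the subgroup $K_*$, this $S_0$, $S_0'=K_*$ and $R=Mn$, to the complete bipartite graph between $D_I\setminus(Z\cup P_0)$ and $D_J\setminus(Z\cup P_0)$. By \eqref{sides} its sides have at least
\[
\ell=\lfloor k-2\eta n\rfloor\qquad\text{and}\qquad\ell'=\lfloor n-k-2\eta n\rfloor
\]
points. For a matching with $i<\ell$ edges, let $V_I$ and $V_J$ be the images in $G/K_*$ of the uncovered parts of the two sides, and let $W=V_J-V_I$. Then $U(\cM)$ is the preimage of $\overline U=\{0\}\cup W\cup(-W)$. By \eqref{long}, $W\cap(-W)=\emptyset$, so $|\overline U|=2|W|+1$.

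The difference of two distinct elements of $\overline U$ is the image of a long $v$. Its order tends to infinity, and in particular exceeds $\nu^2\geq|\overline U|$. This has three consequences. First, $|\langle U(\cM)\rangle|\geq Mn$. Second, $W$ has trivial stabilizer, so $|W|\geq|V_I|+|V_J|-1$ by Kneser's theorem. Third, if $L$ is a proper subgroup of $\langle\overline U\rangle$, then either $|L|>|\overline U|$ or the elements of $\overline U$ are distinct modulo $L$. In both cases $|\overline U+L|-|L|\geq2|W|$. By Lemma~\ref{rate}(a), $\overline U$ has rate $|W|$, so $U(\cM)$ has rate
\[
\gamma_i=h\left(\left\lceil\frac{\ell-i}h\right\rceil+\left\lceil\frac{\ell'-i}h\right\rceil-1\right)=O(n).
\]

To sum these rates, let $\rho(z)=h\lceil z/h\rceil-z$. Then
\[
\gamma_i=(\ell+\ell'-1-2i)+\rho(\ell-i)+\rho(\ell'-i)-(h-1),
\]
and the first bracket sums to $\ell\ell'$ over $0\leq i<\ell$. Write $\ell=uh+s$ with $0\leq s<h$. The sum of $\rho$ over $1,\dots,\ell$ equals $u\binom h2+(h-1)+\dots+(h-s)$. Its sum over any $\ell$ consecutive integers is at least $u\binom h2+0+\dots+(s-1)$. Together these make $\ell(h-1)$. Hence
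\[
\sum_{i<\ell}\gamma_i\geq\ell\ell'\geq k(n-k)-2\eta n^2-n\geq(1-\epsilon/2)k(n-k),
\]
where we used $\eta=\epsilon\alpha/20$ and $k(n-k)\geq(\alpha/2-o(1))n^2$.

Let $\cM$ be the matching given by the proposition. Let $P$ consist of $P_0$ and the vertices of $\cM$, and let $j=2\nu w+|\cM|$. Then $|P|=2j$ and $j\leq(1-\eta)k$, so \eqref{cheap} holds. Also $X(\cM)\subseteq\Sigma_j(P)$. As in Case~2, inequality \eqref{growth} would contradict \eqref{contra}, the error term now being $O(n\log n)=o(n^2)$. So $X(\cM)$ contains a coset with at least $Mn$ elements. This proves (ii) and completes the proof.
\end{proof}

\begin{rem}
Some restriction on $G[2]$ is needed. If $G=(\Z/2)^r$ with $r\geq3$, and $D$ consists of a subgroup of index $2$ and one further point $g$, then $\Sigma_3(D)=G\setminus\{g\}$. This set has $2n-3$ elements and trivial stabilizer.
\end{rem}

From now on $G=E(\f)$ and $N=|G|$, so that $|G[2]|\leq4$ \cite[III.6.4]{Sil}. As before, $D\subseteq G$ has $n$ elements and $0<k<n$.

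\begin{cor}\label{cor1}
For every $\epsilon>0$ there is $C_\epsilon\geq1$ with the following property. Suppose that $k(n-k)\geq(1+\epsilon)N$ and $\Sigma_k(D)\neq G$. Let $H=\Stab(\Sigma_k(D))$ have index $e$. Then $2\leq e\leq C_\epsilon N/n$, and \eqref{few} holds.

Suppose also that $n\geq2C_\epsilon\sqrt N$. Let $s$ be the number of cosets of $H$ containing at least $\kappa$ points of $D$, and let $m$ be the number of points of $D$ outside them. Then $e\leq\sqrt N/2$, $s\geq1$, and
\begin{equation}\label{sm}
(s-1)\kappa+m\leq e-2,\qquad n\leq sN/e+m.
\end{equation}
\end{cor}

\begin{proof}
The upper bound on $e$ is Theorem~\ref{main}, with $t=4$ and with $\epsilon/(1+\epsilon)$ in place of $\epsilon$. The set $\Sigma_\kappa(D)$ also has stabilizer $H$, and consists of at most $e-1$ cosets. So $e\geq2$, and Theorem~\ref{dgm} gives \eqref{few}.

If $n\geq2C_\epsilon\sqrt N$, then $e\leq\sqrt N/2\leq n/4$. The left side of \eqref{few} is $s\kappa+m$. If $s=0$ it equals $n$, which exceeds $\kappa+e-2$. So $s\geq1$, and \eqref{sm} follows.
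\end{proof}

\begin{cor}\label{cor2}
Let $C_0=\max\{7,2C_{1/10}\}$. Suppose that $\kappa\geq3$, $n\geq C_0\sqrt N$, $n>2N/(\kappa+2)$ and $\Sigma_k(D)\neq G$. Then there is a coset $g+H$ of a subgroup of index $e\leq2N/n$ such that $B=D\setminus(g+H)$ has at most $e-2$ points and
\[
\Sigma_k(D)=kg+H+\bigcup_{j=0}^{|B|}\Sigma_j(B-g).
\]
\end{cor}

\begin{proof}
We have $\kappa n>6N/5$. So $k(n-k)\geq1.14N$ if $\kappa\leq n/20$, and otherwise $k(n-k)\geq n^2/40\geq1.2N$. Thus Corollary~\ref{cor1} applies with $\epsilon=1/10$. Put $h=N/e\geq e$. If $s\geq2$, then $h\geq\kappa+2$, and \eqref{sm} gives
\begin{align*}
2N-(\kappa+2)n&\geq2h\bigl((s-1)\kappa+m+2\bigr)-(\kappa+2)(sh+m)\\
&=h(s-2)(\kappa-2)+m(2h-\kappa-2)\geq0,
\end{align*}
contrary to the hypothesis. So $s=1$, and one coset $g+H$ contains all but $m\leq e-2\leq n/2$ points of $D$. Then $h\geq n/2$, so $e\leq2N/n<\kappa+2$ and $m<\kappa$. Therefore every subset of $B$ can be completed to a $k$-subset of $D$ by points of $g+H$. As $\Sigma_k(D)$ is a union of cosets of $H$, the formula follows.
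\end{proof}

\begin{cor}\label{cor3}
Suppose that $k(n-k)\geq(1+\epsilon)N$ and $2C_\epsilon\sqrt N\leq n\leq N$. There is an $n$-subset $D\subseteq G$ with $\Sigma_k(D)\neq G$ if and only if \eqref{fp} holds for some prime factor $p\leq\sqrt N$ of $N$.
\end{cor}

\begin{proof}
Note that $\kappa\geq2$. For an integer $e\geq2$ write $e-2=(s_e-1)\kappa+r_e$ with $0\leq r_e<\kappa$, and put $f(e)=s_eN/e+r_e$. Then \eqref{fp} reads $n\leq f(p)$.

Suppose that $\Sigma_k(D)\neq G$, and take $e,s,m$ from Corollary~\ref{cor1}. By \eqref{sm}, either $s=s_e$ and $m\leq r_e$, or $s<s_e$ and $m<e\leq N/e$. In both cases $n\leq f(e)$. If $e\equiv1\pmod\kappa$, then $s_e=(e-1)/\kappa$ and $n<N/\kappa+\kappa$, contrary to $\kappa(n-\kappa)>N$. So $e\not\equiv1\pmod\kappa$, and $e$ has a prime factor $p\not\equiv1\pmod\kappa$. Now
\[
\kappa s_e-e=\kappa-2-r_e\in[0,\kappa-2],
\]
so $s_e=\lceil e/\kappa\rceil$, and the same holds for $p$. Hence $s_e\leq(e/p)s_p$. If this is strict, then $f(e)<(s_e+1)N/e\leq f(p)$. If it is an equality, then $\kappa-2-r_e=(e/p)(\kappa-2-r_p)$, so $r_e\leq r_p$ and again $f(e)\leq f(p)$.

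For the converse we combine two known constructions: consecutive cosets as in \cite{Baj}, and a few points of the next coset as in \cite{HR3}. Let $\pi:G\to\Z/p$ be a surjective homomorphism. Take $\pi^{-1}(\{0,\dots,s_p-1\})$ together with $r_p$ points of $\pi^{-1}(s_p)$, which is possible as $r_p<p\leq N/p$. This set has $f(p)$ points. A sum of $\kappa$ distinct ones has image among $0,1,\dots,(s_p-1)\kappa+r_p=p-2$. So any $n$ of these points form a set $D$ with $\Sigma_\kappa(D)\neq G$, and hence $\Sigma_k(D)\neq G$.
\end{proof}

\section{Minimum Distance of Elliptic Codes and Coset Obstructions}\label{sec4}

It remains to pass from subset sums to codes. We use the following notation, and refer to \cite{Sti} for background.

\begin{itemize}
\item $E/\f$ is an elliptic curve with zero $O$, and $D=\{P_1,\dots,P_n\}\subseteq E(\f)$.
\item $\Delta$ is an $\f$-rational divisor of degree $k$, $0<k<n$, with support disjoint from $D$, and $\mathscr L(\Delta)$ is its Riemann--Roch space.
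\item $b\in E(\f)$ is the unique point with $\Delta\sim(k-1)O+b$.
\end{itemize}

The ECAG code is
\[
C_{\mathscr L}(D,\Delta)=\{(\varphi(P_1),\dots,\varphi(P_n)):\varphi\in\mathscr L(\Delta)\}.
\]
A non-zero $\varphi\in\mathscr L(\Delta)$ vanishes at no more than $k$ points of $D$. So, by the Riemann--Roch theorem and the Singleton bound, the code has dimension $k$ and $d\in\{n-k,n-k+1\}$. We include the short proof of the known criterion.

\begin{prop}[\cite{Cheng,ZFW}; see also \cite{LWZ}]\label{crit}
The code $C_{\mathscr L}(D,\Delta)$ has minimum distance $n-k$ if and only if $b\in\Sigma_k(D)$.
\end{prop}

\begin{proof}
A word of weight $n-k$ comes from a non-zero $\varphi\in\mathscr L(\Delta)$ vanishing on a $k$-subset $T\subseteq D$. Comparing degrees, this means that $\operatorname{div}(\varphi)=\sum_{P\in T}P-\Delta$. That divisor is principal exactly when the points of $T$ add up to $b$ in $E(\f)$.
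\end{proof}

\begin{rem}\label{anyb}
By weak approximation, every divisor class contains a divisor with support disjoint from $D$. So for given $D$ and $k$, every $b\in E(\f)$ arises from some code. In particular, $D$ is the evaluation set of an MDS code of dimension $k$ if and only if $\Sigma_k(D)\neq E(\f)$.
\end{rem}

\begin{proof}[Proofs of Theorems~\ref{dist}--\ref{length} and Corollary~\ref{least}]
If the code is MDS, then $b\notin\Sigma_k(D)$ by Proposition~\ref{crit}. Corollaries~\ref{cor1} and \ref{cor2} then supply the subgroups required in Theorems~\ref{dist} and \ref{formula}. Conversely, the condition $b\notin\Sigma_k(D)+H$ implies $b\notin\Sigma_k(D)$. So does condition (ii) of Theorem~\ref{formula}, because a $k$-subset $T\subseteq D$ has sum congruent to $kg+\sum_{P\in T\cap B}(P-g)$ modulo $H$. This proves both theorems. Theorem~\ref{length} is Corollary~\ref{cor3} together with Remark~\ref{anyb}.

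Finally, in Corollary~\ref{least} suppose that $n\geq N/p+p-1$. Then $n\geq C_0\sqrt N$ and $n>N/p\geq2N/(\kappa+2)$. Theorem~\ref{formula} gives $n\leq N/e+e-2$ for a divisor $e$ of $N$ with $p\leq e\leq2N/n\leq\sqrt N$. As $N/x+x$ decreases for $0<x\leq\sqrt N$, we get $n\leq N/p+p-2$, a contradiction.
\end{proof}

\end{document}
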